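\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the Spectrality of Non-self-adjoint Hill Operators with Trigonometric Polynomial Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the complex trigonometric polynomials of any degree for which the Hill operator in $L_2(-\infty,\infty)$ is spectral. The upper half of the Fourier coefficients must have a Hermitian symmetry twisted by a root of unity, whose order is odd if the degree is odd. Conversely, almost every such polynomial gives a spectral operator. We obtain an explicit criterion for asymptotic spectrality, valid for all polynomials of degree two and, in higher degree, outside one real hypersurface. We show that no criterion of the same kind can cover this hypersurface. For the Mathieu--Hill operator we settle the question of spectrality itself, including the low eigenvalues.

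Key Words: Hill operator, Mathieu--Hill operator, Spectral operator.

AMS Mathematics Subject Classification: 34L05, 34L20, 47B40.
\end{abstract}

\section{Introduction}

Let $L(q)$ denote the operator $-d^2/dx^2+q$ in $L_2(-\infty,\infty)$, where
\begin{equation}\label{q}
q(x)=\sum_{0<|k|\le N}q_ke^{2\pi ikx},\qquad q_k\in\mathbb C .
\end{equation}
A constant term would only shift the spectrum. We say that $q$ has degree $N$ if $|q_N|+|q_{-N}|>0$. Let $L_t(q)$ be given by the same expression in $L_2[0,1]$, with the conditions $y(1)=e^{it}y(0)$, $y'(1)=e^{it}y'(0)$. Its eigenvalues for real $t$ are called Bloch eigenvalues. For $q=ae^{-2\pi ix}+be^{2\pi ix}$ we write $H(a,b)$ and $H_t(a,b)$.

Gesztesy and Tkachenko \cite{GT} characterized the Hill operators that are spectral of scalar type through solutions of the equation and through auxiliary spectra. To express spectrality through the potential itself is an old open problem (see \cite{V25}). Veliev gave sufficient conditions for asymptotic spectrality in \cite{V13}. The main theorem of \cite{V20} states that, for a nonzero potential, $H(a,b)$ is asymptotically spectral exactly when $|a|=|b|$ and the multiples of $\arg(ab)$ stay away from the odd multiples of $\pi$. Equivalently, $a=\zeta\bar b$ for a root of unity $\zeta$ of odd order. Spectrality itself is decided in \cite{V20} when $ab$ is real, and then only the self-adjoint operators are spectral. As explained in \cite{V25}, the asymptotic method gives no explicit sufficient condition for spectrality, because it does not reach the low eigenvalues. The related Riesz basis problem for $L_0(q)$ and $L_\pi(q)$ was studied by Djakov and Mityagin for polynomials of degree at most two \cite{DM11} and for two-term potentials \cite{DM13}.

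We extend the theorem of \cite{V20} in two directions: to all degrees, and from asymptotic spectrality to spectrality. We use the definitions of \cite{V20}. For a simple eigenvalue $\lambda$ of $L_t(q)$, let $e(\lambda,t)$ be its Riesz projection.

\begin{definition}
$L(q)$ is spectral if $\|e(\lambda,t)\|$ is bounded over all real $t$ and all simple eigenvalues $\lambda$ of $L_t(q)$. It is asymptotically spectral if such a bound holds for all sufficiently large $|\lambda|$.
\end{definition}

The first property is McGarvey's condition \cite{McG} for spectrality in the sense of Dunford, in the form used in \cite{V20}.

Let $\mathcal V(N,\zeta)$ be the real vector space of the polynomials \eqref{q} such that
\begin{equation}\label{sym}
q_{-k}=\zeta^k\,\overline{q_k}\qquad\text{for }N/2<k\le N .
\end{equation}
The coefficients with $|k|\le N/2$ are arbitrary. Call a root of unity $\zeta$ \emph{admissible} if $N$ is even or the order of $\zeta$ is odd. The main results are the following.

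\begin{theorem}\label{T1}
Let $N\ge1$.

(a) If $q$ has degree $N$ and $L(q)$ is asymptotically spectral, then $q\in\mathcal V(N,\zeta)$ for some admissible $\zeta$.

(b) For every admissible $\zeta$, the operator $L(q)$ is spectral for Lebesgue almost every $q\in\mathcal V(N,\zeta)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $q$ have degree $N$.

(a) Suppose that $N=1$, or that $N\ge3$, $q_N\neq0$ and
\begin{equation}\label{gen}
q_{N-1}^N\,q_N^{1-N}\notin(-\infty,0].
\end{equation}
Then $L(q)$ is asymptotically spectral if and only if \eqref{sym} holds with a root of unity $\zeta$ such that $\zeta^ne^{i\vartheta}\ne-1$ for all $n\in\mathbb Z$. Here
\[
\vartheta=0\quad(N\text{ odd}),\qquad
\vartheta=\im\frac{q_{N/2}-\zeta^{N/2}\,\overline{q_{-N/2}}}{2N\sqrt{q_N}}\quad(N\text{ even}).
\]

(b) Suppose that $N=2$. Then $L(q)$ is asymptotically spectral if and only if $|q_2|=|q_{-2}|$, the number $\zeta=\sqrt{q_2}\sqrt{q_{-2}}/|q_2|$ is a root of unity, and for each $n\in\mathbb Z$ the numbers
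\[
\phi_n^\pm=e^{h_\pm}+(-1)^ne^{-h_\pm},\qquad h_\pm=\frac{q_{\pm1}}{4\sqrt{q_{\pm2}}},
\]
either both vanish or satisfy $\zeta^n\phi_n^+\phi_n^-\notin(-\infty,0]$.
\end{theorem}

The conditions do not depend on the choice of the square roots. The case $N=1$ of Theorem \ref{T2} is the theorem of \cite{V20}. When $N\ge3$ and \eqref{gen} fails, we have only the necessary condition of Theorem \ref{T1}(a). The next theorem shows that the answer is then of a different nature.

\begin{theorem}\label{T3}
Let $\zeta=e^{2\pi i/3}$ and $S_y(w)=w^3-yw^2+w$. There is $r\in(0,1)$ such that, for the potentials
\begin{equation}\label{fam}
q(x)=4\pi^2\bigl(S_y(re^{2\pi ix})+S_y(\zeta re^{-2\pi ix})\bigr),\qquad 1<y<2,
\end{equation}
the set of $y$ for which $L(q)$ is asymptotically spectral has full measure and is of the first Baire category.
\end{theorem}

A subset of an interval described by countably many alternatives, each a finite system of real-analytic equations and inequalities, is countable or has interior points. So no criterion of this kind holds for all polynomials \eqref{q}.

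For $N=1$ we determine the structure of the exceptional set in Theorem \ref{T1}(b). Let $\Sigma(\zeta)$ be the set of $r>0$ such that $H(a,b)$ with $ab=r\zeta$ has a multiple Bloch eigenvalue.

\begin{theorem}\label{T4}
Let $(a,b)\ne(0,0)$. Then $H(a,b)$ is spectral if and only if $a=\zeta\bar b$, where $\zeta$ is a root of unity of odd order $Q$, and $|ab|\notin\Sigma(\zeta)$. The set $\Sigma(1)$ is empty. For $Q\ge3$ the set $\Sigma(\zeta)$ is infinite, has no finite accumulation point, and lies in $(1/Q,\infty)$.
\end{theorem}

For example, $-d^2/dx^2+\gamma e^{i\pi/3}\cos2\pi x$ is spectral for $0<\gamma\le2/\sqrt3$. The values $\gamma>0$ for which it is not spectral form an infinite sequence tending to infinity.

Section 3 contains the asymptotic formulas. Asymptotic spectrality is treated in Section 4 and spectrality in Section 5.

\section{Preliminary Facts}

We use the following known facts.

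\textbf{Fact 1} (see \cite{E,MW}). The Hill discriminant $F(\lambda)$ is entire in $\lambda$ and in the coefficients of $q$. The eigenvalues of $L_t(q)$, with their algebraic multiplicities, are the roots of $F(\lambda)=2\cos t$. Uniformly for potentials bounded by a given constant,
\[
F(\mu^2)=2\cos\mu+O(|\mu|^{-1}e^{|\im\mu|}),\qquad
F'(\mu^2)=-\mu^{-1}\sin\mu+O(|\mu|^{-2}e^{|\im\mu|}).
\]
Hence, for these potentials and all large integers $R$, the function $F'$ has exactly $R$ zeros in the disc $U_R=\{|\lambda|<\pi^2(R+\frac12)^2\}$ and none on its boundary.

\textbf{Fact 2} (see \cite{V20,V25}). An asymptotically spectral operator with only simple Bloch eigenvalues is spectral, by compactness. If $L_{t_0}(q)$, with $t_0$ real, has a multiple eigenvalue $\lambda_0$ of geometric multiplicity one, then $L(q)$ is not spectral. Indeed, as $t\to t_0$, the sum of $(\lambda-\lambda_0)e(\lambda,t)$ over the eigenvalues near $\lambda_0$ tends to a nonzero nilpotent operator.

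\textbf{Fact 3} (see \cite{MW}). The discriminant of $H(a,b)$ depends only on $ab$, as a complex translation of $x$ shows. If $|a|=|b|\ne0$, every eigenvalue of $H_t(a,b)$ has geometric multiplicity one (Ince's theorem). Indeed, the Fourier coefficients of two eigenfunctions solve the same three-term recurrence, and their discrete Wronskian has constant modulus and tends to zero.

\textbf{Fact 4} (see \cite{KN}). Let $\theta_1,\dots,\theta_d\in(0,1)$ be distinct and put $x(n)=(n^{\theta_1},\dots,n^{\theta_d})$. Let $f(l,x)$ be a finite linear combination, with vector coefficients, of characters $e^{i(\alpha l+\gamma\cdot x)}$ of $\mathbb Z\times\mathbb R^d$. Then every value of $f$ is a limit point of the sequence $f(n,x(n))$. This follows from Weyl's criterion, because each nontrivial character has mean zero along $(n,x(n))$. To see the latter, use summation by parts if $\alpha\notin2\pi\mathbb Z$ and Fej\'er's theorem otherwise.

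\section{On the Operators $L_t(q)$}

We first recall the reduction to a $2\times2$ matrix, as in \cite{DM11,DM12,V13}. Put $v=q/4\pi^2$, $v_k=q_k/4\pi^2$ and $M=\sum|v_k|>0$. For $n\ge1$ and $|\tau|\le1/4$ let
\[
t=\pi n+2\pi\tau,\qquad s=n\tau,\qquad T=(4\pi^2)^{-1}L_t(q)-n^2/4-\tau^2 .
\]
In the basis $e_j=e^{2\pi i(j-n/2+\tau)x}$, $j\in\mathbb Z$, we have $T=T_0+V$, where
\[
T_0e_j=\bigl((2j-n)\tau-j(n-j)\bigr)e_j,\qquad Ve_j=\sum_k v_ke_{j+k},\qquad\|V\|\le M .
\]
For complex $\tau$ we regard $T$ as a matrix in $\ell^2$. The entries of $T_0$ at $j=0,n$ are $-s,s$. The distance of any other entry from these two is
\begin{equation}\label{sep}
\min\{|j(n-j-2\tau)|,\ |(n-j)(j+2\tau)|\}\ge|j(n-j)|/2\ge n/4 .
\end{equation}

A \emph{walk} is a sequence of integers $j_0,\dots,j_m$, $m\ge1$, whose inner vertices $j_1,\dots,j_{m-1}$ differ from $0$ and $n$. Its weight is
\[
\prod_{i=1}^mv_{j_i-j_{i-1}}\prod_{i=1}^{m-1}D_{j_i}^{-1},\qquad D_j=z+j(n-j)-(2j-n)s/n .
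\]
Let $A^-,A^+,B^+,B^-$ be the sums of the weights of the walks $0\to0$, $n\to n$, $0\to n$, $n\to0$, respectively. For large $n$ they converge absolutely for complex $|z|,|s|\le4M$ and are $O(1/n)$. Their derivatives are therefore $O(1/n)$ for $|z|,|s|\le3M$. Reversing a walk and replacing each vertex $j$ by $n-j$ gives
\begin{equation}\label{par}
A^+(z,s)=A^-(z,-s),\qquad B^\pm(z,s)=B^\pm(z,-s).
\end{equation}
Let $P$ be the orthogonal projection onto the span of $e_0,e_n$. Schur's formula gives
\[
P(z-T)^{-1}P=K^{-1},\qquad K(z,s)=\begin{pmatrix}z+s-A^-&-B^-\\-B^+&z-s-A^+\end{pmatrix}.
\]
The geometric multiplicity of an eigenvalue $z$ of $T$ is $\dim\ker K$. Its algebraic multiplicity is the order of the zero of $\det K$. For $s=0$ we denote by $\Pi$ the Riesz projection of $T$ for the circle $|z|=n/8$. It has rank two, and $\Pi=P+O(1/n)$.

Let $z_n=O(1/n)$ be the unique root of $z=A^\pm(z,0)$ in $|z|\le3M$, and put $\beta_n^\pm=B^\pm(z_n,0)$. Reversing the walks shows that
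\begin{equation}\label{conj}
\overline{\beta_n^-(q)}=\beta_n^+(\bar q).
\end{equation}

The next lemma is the analogue on the line of the Riesz basis criterion of \cite{DM12}, which involves only moduli.

\begin{lemma}\label{L1}
$L(q)$ is asymptotically spectral if and only if there is a compact set $\mathcal K\subset\mathbb C\setminus(-\infty,0]$ such that
\begin{equation}\label{crit}
\beta_n^+\in\mathcal K\,\overline{\beta_n^-}\qquad\text{for all large }n .
\end{equation}
\end{lemma}

\begin{proof}
Each large Bloch eigenvalue corresponds, for some large $n$ and real $\tau$, to an eigenvalue $z$ of $T$ within distance $M$ of $s$ or $-s$. If $|s|\ge2M$, integration over the circle of radius $2M$ about that point gives a projection of rank one and norm at most $2$.

So let $|s|\le2M$, and let $z$, $|z|\le 3M$, be a simple eigenvalue with projection $e$. The unit eigenvectors of $T$ and $T^*$ lie within $O(1/n)$ of the range of $P$. Hence
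\[
\|e\|\asymp\|PeP\|=\|\operatorname{adj}K\|/|\partial_z\det K| .
\]
Put $\Omega=|s|+|\beta_n^+|+|\beta_n^-|$. We have
\[
K=\begin{pmatrix}z-z_n+s&-\beta_n^-\\-\beta_n^+&z-z_n-s\end{pmatrix}+O\Bigl(\frac{|z-z_n|+|s|}n\Bigr),\qquad \partial_zK=I+O(1/n).
\]
Since $K$ is singular, $z-z_n=O(\Omega)$. Therefore $\|K\|\asymp\Omega$ and
\[
(z-z_n)^2=s^2+\beta_n^+\beta_n^-+O(\Omega^2/n),\qquad \partial_z\det K=2(z-z_n)+O(\Omega/n).
\]
Thus $\Omega>0$ and $\|e\|^{-2}\asymp|(s^2+\beta_n^+\beta_n^-)\Omega^{-2}+O(1/n)|$.

For each large $n$, such a simple eigenvalue exists for all but finitely many $s\in[-2M,2M]$. So asymptotic spectrality means that, for some $C$,
\[
\Omega^2\le C|s^2+\beta_n^+\beta_n^-|
\]
for all large $n$ and all $s\in[-2M,2M]$. This follows from \eqref{crit}. Conversely, the choices $s=0$ and $s^2=|\beta_n^+\beta_n^-|$ give \eqref{crit}.
\end{proof}

Now we compute $\beta_n^+$. Until the end of this section, $N$ is the largest $k$ with $v_k\ne0$. We assume $N\ge1$ and allow any finite set of negative frequencies. For $1\le m\le N/2$ and $\rho^N=v_N$ define
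\begin{gather*}
p(x)=\sum_{k=0}^{N-1}\frac{v_{N-k}}{v_N}x^k,\qquad I_m=\int_0^1\frac{dx}{(x(1-x))^{m/N}},\\
c_m=\frac{I_m}m\,[x^m]\,p(x)^{m/N},\qquad \Phi_\rho(n)=\sum_{1\le m\le N/2}c_m\rho^mn^{1-2m/N},
\end{gather*}
where $[x^m]$ denotes the Taylor coefficient. Grigis \cite{Gr} obtained asymptotics of the following type for the gaps of real trigonometric polynomials, by the complex WKB method. For complex polynomials of degree at most two see \cite{DM11}. Our proof uses a Levinson-type diagonalization of a recurrence.

\begin{theorem}\label{T5}
As $n\to\infty$,
\[
\beta_n^+=\frac{N^{1-2n/N}}{\Gamma(n/N)^2}\Bigl(\sum_{\rho^N=v_N}\rho^ne^{\Phi_\rho(n)}+o\bigl(\max_\rho|\rho^ne^{\Phi_\rho(n)}|\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Take $s=0$ and $z=z_n$. Put $\Delta_j=j(n-j)$ for $1\le j<n$, and set $\Delta_n=D_n=n$ in this proof. Then $D_j=\Delta_j+O(1/n)$ for $1\le j\le n$.

\emph{Step 1: a one-sided recurrence.} Cut a walk $0\to n$ at every vertex in $[1,n-1]$ that exceeds all earlier vertices. A piece from $i$ to $j<n$ is any walk whose inner vertices are at most $i$. A last piece, from $i$ to $n$, is any walk whose first vertex above $i$ is at least $n$.

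Let $W_{i,j}$ be the total weight of the pieces from $i$ to $j$, where $0\le i<j\le n$. It vanishes for $j-i>N$. The first inner vertex of a piece is at bounded distance from $j$, so it contributes a factor $O(1/\Delta_j)$. Each further inner vertex contributes $O(1/n)$. Summing a geometric series, we get
\[
W_{j-k,j}=v_k+O(1/\Delta_j),\qquad1\le k\le N .
\]
Define $a_j=0$ for $j<0$, $a_0=1$, and $D_ja_j=\sum_{k=1}^NW_{j-k,j}a_{j-k}$ for $1\le j\le n$. Then $\beta_n^+=na_n$.

\emph{Step 2: normalization.} Let
\[
g_j=N^{-2j/N}\frac{\Gamma((n-j)/N)}{\Gamma(1+j/N)}\quad(-N<j<n),\qquad g_n=g_{n-N}/n .
\]
For $1\le j\le n$ we have $g_{j-N}/g_j=\Delta_j$ exactly. By Stirling's formula, $g_{j-k}/g_j=\Delta_j^{k/N}(1+O(n/\Delta_j))$ for $1\le k<N$. Put $a_j=g_ju_j/g_0$ and $\varepsilon_j=\Delta_j^{-1/N}$. Then $\beta_n^+=N^{2-2n/N}\Gamma(n/N)^{-2}u_n$, and
\begin{equation}\label{rec}
u_j=\sum_{k=1}^N(v_k\varepsilon_j^{N-k}+R_{jk})u_{j-k},\qquad R_{jk}=O(\Delta_j^{-1}+n\Delta_j^{-1-1/N}).
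\end{equation}
Note that $\sum_{j,k}|R_{jk}|=o(1)$. With $\varepsilon_0=0$, also $\sum_j|\varepsilon_j-\varepsilon_{j-1}|=o(1)$.

\emph{Step 3: diagonalization.} Without the terms $R_{jk}$, the characteristic equation of \eqref{rec} is $\mu^N=v_Np(\varepsilon\mu)$ with $\varepsilon=\varepsilon_j$. Its roots $\mu_\rho(\varepsilon)$ are distinct and analytic near $\varepsilon=0$, and $\mu_\rho(0)=\rho$. Let $\mathbf x_j$ be the coordinates of $(u_j,\dots,u_{j-N+1})$ in the basis formed by the vectors $(1,\mu^{-1},\dots,\mu^{1-N})$, $\mu=\mu_\rho(\varepsilon_j)$. Then $\mathbf x_0=N^{-1}(1,\dots,1)$, the sum of the entries of $\mathbf x_n$ is $u_n$, and
\[
\mathbf x_j=(\Lambda_j+R_j)\mathbf x_{j-1},\qquad\Lambda_j=\operatorname{diag}\mu_\rho(\varepsilon_j),\qquad\sum_j\|R_j\|=o(1).
\]
Expanding the ordered product gives
\begin{equation}\label{prod}
\Bigl\|\prod_j(\Lambda_j+R_j)-\prod_j\Lambda_j\Bigr\|\le\prod_j(\|\Lambda_j\|+\|R_j\|)-\prod_j\|\Lambda_j\|=o\Bigl(\prod_j\|\Lambda_j\|\Bigr).
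\end{equation}
The functions $|\mu_\rho(\varepsilon)|$ are real-analytic, so one of them is maximal for all small $\varepsilon>0$. Hence $\prod_j\|\Lambda_j\|=\max_\rho\prod_j|\mu_\rho(\varepsilon_j)|$. Up to an error of smaller order than this, $u_n$ equals $N^{-1}\sum_\rho\prod_j\mu_\rho(\varepsilon_j)$.

Finally, $x=\varepsilon\mu_\rho$ solves $x=\varepsilon\rho\,p(x)^{1/N}$, and Lagrange's formula gives
\[
\log\frac{\mu_\rho(\varepsilon)}\rho=\sum_{m\ge1}\frac{(\varepsilon\rho)^m}m[x^m]\,p(x)^{m/N}.
\]
The sum $\sum_j\varepsilon_j^m$ equals $I_mn^{1-2m/N}+o(1)$ for $m\le N/2$, and is $o(1)$ for $m>N/2$. Therefore $\prod_j\mu_\rho(\varepsilon_j)=\rho^ne^{\Phi_\rho(n)+o(1)}$.
\end{proof}

\section{On the Asymptotic Spectrality of $L(q)$}

Call $\rho$ \emph{dominant} if the vector $(\re c_m\rho^m)_{1\le m<N/2}$ is lexicographically maximal, and denote this maximal vector by $(r_m)$. For $N\le2$ every $\rho$ is dominant. Put $h(\rho)=c_{N/2}\rho^{N/2}$ for even $N$ and $h(\rho)=0$ for odd $N$. Theorem \ref{T5} gives
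\begin{equation}\label{bf}
\beta_n^+=E_n\bigl(f(n,x(n))+o(1)\bigr),\qquad x(n)=(n^{1-2m/N})_{1\le m<N/2},
\end{equation}
where
\begin{align*}
E_n&=\frac{N^{1-2n/N}|v_N|^{n/N}}{\Gamma(n/N)^2}\exp\sum_{m<N/2}r_mn^{1-2m/N},\\
f(l,x)&=\sum_{\rho\text{ dominant}}\Bigl(\frac\rho{|\rho|}\Bigr)^l\exp\Bigl(h(\rho)+i\sum_{m<N/2}x_m\im(c_m\rho^m)\Bigr).
\end{align*}
Since the numbers $\rho/|\rho|$ are distinct, $f\not\equiv0$. By Fact 4, the bounded sequence $f(n,x(n))$ does not tend to zero.

A tilde will mark the corresponding objects for $\bar q$, and we write $\sigma$ in place of $\rho$ for that potential. By \eqref{conj}, these objects describe $\overline{\beta_n^-}$.

\begin{proof}[Proof of Theorem \ref{T1}(a)]
The hypothesis and the conclusion are invariant under $q\mapsto\bar q$, so we may assume $q_N\ne0$.

\emph{Step 1: the moduli.} If $\bar q$ had no positive frequency, then $\beta_n^-=0$, contrary to \eqref{crit} and \eqref{bf}. So \eqref{bf} applies to $\bar q$ too. By \eqref{crit}, $E_n/\tilde E_n$ tends neither to $0$ nor to $\infty$. Since $\log E_n=-(2/N)n\log n+O(n)$, this gives $\tilde N=N$. It then gives $|v_{-N}|=|v_N|$ and $\tilde r_m=r_m$. Thus $E_n=\tilde E_n$, and Fact 4 yields
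\begin{equation}\label{ff}
f(l,x)\in\mathcal K\,\tilde f(l,x)\qquad\text{for all }l\in\mathbb Z\text{ and all real vectors }x .
\end{equation}
Fix $(l,x)$ with $f(l,x)\ne0$. Replacing $l$ by $l+N$ multiplies $f/\tilde f$ by $v_N/\overline{v_{-N}}$. As $\mathcal K$ contains no circle centered at $0$, this number is a root of unity.

\emph{Step 2: the frequencies.} The number $\gamma_m=|\im c_m\rho^m|$ is the same for all dominant $\rho$, since the modulus and the real part of $c_m\rho^m$ are. We claim that $\gamma_m=\tilde\gamma_m$. Vary only the coordinate $x_m$. Then $f$ is a nonzero combination of $e^{\pm i\gamma_mx_m}$, and $\tilde f$ is a nonzero combination of $e^{\pm i\tilde\gamma_mx_m}$. By \eqref{ff} they have the same real zeros.

If there are zeros, their spacing is $\pi/\gamma_m=\pi/\tilde\gamma_m$. If there are none, the continuous arguments of $f$ and $\tilde f$ are $\pm\gamma_mx_m+O(1)$ and $\pm\tilde\gamma_mx_m+O(1)$, and their difference is bounded by \eqref{ff}. The claim follows. In particular, $|c_m|=|\tilde c_m|$ for $m<N/2$.

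\emph{Step 3: the phases.} Let $J=\{m<N/2:c_m\ne0\}$, and take $k\in\mathbb Z^J$ with $\sum k_mm\equiv0\pmod N$. The products
\[
\chi=\prod_{m\in J}(c_m\rho^m)^{k_m},\qquad\tilde\chi=\prod_{m\in J}(\tilde c_m\sigma^m)^{k_m}
\]
do not depend on $\rho$ and $\sigma$. Put $y_m=k_m\arg(r_m+i\gamma_m)/\gamma_m$ if $\gamma_m>0$, and $y_m=0$ otherwise. For dominant $\rho$ and $m\in J$, the number $\exp(iy_m\im c_m\rho^m)$ equals $(c_m\rho^m/|r_m+i\gamma_m|)^{k_m}$ in the first case and $(c_m\rho^m/r_m)^{k_m}$ in the second. Hence translation by $y$ multiplies $f$ by $C\chi$ and $\tilde f$ by $C\tilde\chi$, with the same $C\ne0$.

By \eqref{ff}, the meromorphic function $G(u)=f(l,x+uy)/\tilde f(l,x+uy)$ has no real poles and maps $\mathbb R$ into $\mathcal K$. So its principal logarithm is continuous and bounded on $\mathbb R$. The difference $\log G(u+1)-\log G(u)$ is a logarithm of $\chi/\tilde\chi$, hence constant. By boundedness it is zero. Thus $\chi=\tilde\chi$.

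Fix $\rho$ and $\sigma$. We have shown that the character $k\mapsto\prod(\tilde c_m\sigma^m/c_m\rho^m)^{k_m}$ of $\mathbb Z^J$ depends only on $\sum k_mm$ modulo $N$. A character of a subgroup of $\mathbb Z/N\mathbb Z$ extends to the whole group. So there is $\omega$ with $\omega^N=1$ and $\tilde c_m\sigma^m=c_m(\omega\rho)^m$ for all $m<N/2$. Put $\zeta=\omega\rho/\sigma$. Then
\begin{equation}\label{cz}
\zeta^N=v_N/\overline{v_{-N}},\qquad\tilde c_m=\zeta^mc_m\quad(m<N/2),
\end{equation}
and $\zeta$ is a root of unity by Step 1.

Now $c_m$ equals $(I_m/N)[x^m]p$ plus a polynomial in the preceding coefficients of $p$. Also, replacing $p(x)$ by $p(\zeta x)$ multiplies $c_m$ by $\zeta^m$. So the second part of \eqref{cz} says that $\tilde p(x)$ and $p(\zeta x)$ agree in degrees below $N/2$. Hence \eqref{cz} is equivalent to \eqref{sym}.

\emph{Step 4: odd $N$.} By \eqref{cz}, $\rho$ is dominant for $q$ exactly when $\rho/\zeta$ is dominant for $\bar q$. For odd $N$ this gives $f(l,x)=\zeta^l\tilde f(l,x)$. If $\zeta^j=-1$ for some $j$, then $f(jN,0)=-\tilde f(jN,0)\ne0$, contrary to \eqref{ff}. So the order of $\zeta$ is odd.
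\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) By Theorem \ref{T1}(a) we may assume \eqref{sym}, and hence \eqref{cz}, with a root of unity $\zeta$. For $N\ge3$ the numbers $c_1\rho$ are, up to a common positive factor, the $N$-th roots of the number in \eqref{gen}. Exactly one of them has the largest real part. So there is only one dominant $\rho$, as there is for $N=1$. By \eqref{bf},
\[
\beta_n^+/\overline{\beta_n^-}=\zeta^ne^{h(\rho)-\tilde h(\rho/\zeta)}(1+o(1)).
\]
For even $N$ we have $I_{N/2}=\pi$. The terms of $h$ and $\tilde h$ that involve the preceding coefficients of $p$ and $\tilde p$ cancel, so
\[
h(\rho)-\tilde h(\rho/\zeta)=\frac\pi N\rho^{-N/2}\bigl(v_{N/2}-\zeta^{N/2}\,\overline{v_{-N/2}}\bigr).
\]
The imaginary part of this number is $\pm\vartheta$. The assertion now follows from Lemma \ref{L1}.

(b) We may assume $|q_2|=|q_{-2}|$. Here $h(\rho)=\pi v_1/2\rho$. Hence $|f(n)|=|\phi_n^+|$, $|\tilde f(n)|=|\phi_n^-|$ and $f(n)\overline{\tilde f(n)}=\zeta^n\phi_n^+\phi_n^-$. Necessity follows from Step 1 above. For sufficiency, by \eqref{bf} and Lemma \ref{L1}, it remains to show that $\phi_n^+=\phi_n^-=0$ implies $\beta_n^+=\beta_n^-=0$ for large $n$.

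We use the classical substitution for the Whittaker--Hill equation (see \cite{MW}). Let $s=0$, $\mathcal L=L_{\pi n}(q)/4\pi^2$ and $w^\nu=e^{2\pi i\nu x}$. If $\alpha^2=-v_2$ and $\nu\in n/2+\mathbb Z$, then
\[
e^{-\alpha w}\mathcal Le^{\alpha w}w^\nu=\nu^2w^\nu+(2\alpha\nu+\alpha+v_1)w^{\nu+1}+v_{-1}w^{\nu-1}+v_{-2}w^{\nu-2}.
\]
The condition $\phi_n^+=0$ means that $\nu_\alpha=-(1+v_1/\alpha)/2$ belongs to $n/2+\mathbb Z$, for both choices of $\alpha$. Let $X_\alpha$ be the closed span of the functions $e^{\alpha w}w^\nu$ with $\nu\le\nu_\alpha$. By the Neumann series, $X_\alpha$ is invariant under the resolvent of $\mathcal L$ at large negative points. By analytic continuation it is invariant under all resolvents, and so under $\Pi$.

Truncating the Taylor series of $e^{-\alpha w}$ shows that the distance from $e_0=w^{-n/2}$ to $X_\alpha$ tends to zero. Therefore the invariant subspace $X_\alpha\cap\operatorname{ran}\Pi$ contains a vector $e_0+o(1)$. Moreover $X_\alpha\cap X_{-\alpha}=\{0\}$, since otherwise $e^{2\alpha w}$ would be meromorphic at $w=\infty$. So $\operatorname{ran}\Pi$ contains two independent eigenvectors of the form $e_0+o(1)$.

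In the same way, $\phi_n^-=0$ gives an eigenvector $e_n+o(1)$. An operator on a plane with three distinct eigenlines is scalar. Hence $K(z,0)=0$ at its eigenvalue $z$, that is, $z=z_n$ and $\beta_n^\pm=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $|u|<1$ let $\beta_n(y,u)$ be the number $\beta_n^+$ for $v=S_y(w)+S_y(u/w)$, where $w=e^{2\pi ix}$. It is holomorphic, and real for real $y,u$. The reflection $j\mapsto n-j$ of the walks shows that $\beta_n^-=u^n\beta_n^+$ for this $v$. Replacing $w$ by $rw$ keeps $z_n$ and multiplies $\beta_n^\pm$ by $r^{\pm n}$. So, for the potential \eqref{fam},
\begin{equation}\label{rat}
\beta_n^+=r^n\beta_n(y,r^2\zeta),\qquad\beta_n^-=\zeta^n\beta_n^+ .
\end{equation}

\emph{Step 1: uniform estimates.} Put $\kappa=I_1/6$ and write
\[
\beta_n(y,u)=2\cdot3^{1-2n/3}\,\Gamma(n/3)^{-2}e^{\kappa yn^{1/3}}d_n(y,u).
\]
Uniformly for $\frac12\le\re y\le3$, $|\im y|\le n^{-1/3}$ and $|u|<1$, we claim that
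\begin{equation}\label{dn}
d_n(y,u)=\cos\bigl(2\pi n/3-\sqrt3\,\kappa yn^{1/3}\bigr)+o(1),\qquad d_n(y,u)-d_n(y,0)=O(n^{-4/3}).
\end{equation}
The first formula is Theorem \ref{T5} with $c_1=-2\kappa y$. Uniformity needs checking only in the bound for $\prod\|\Lambda_j\|$. For real $y\in[\frac12,3]$ and small $\varepsilon$, the two nonreal roots $\mu_\rho(\varepsilon)$ are conjugate and have the largest modulus. Passing from $\re y$ to $y$ changes $\mu_\rho(\varepsilon_j)$ by $O(n^{-1/3}\varepsilon_j)$. The sum of these changes is bounded, so all the products change by bounded factors.

For the second formula, note that a piece from $j-3$ to $j$ of nonzero weight cannot have exactly one inner vertex. So $W_{j-3,j}=1+O(1/(n\Delta_j))$. Hence the coefficients of \eqref{rec} for $u$ and for $0$ differ by $O(\Delta_j^{-4/3}+1/(n\Delta_j))$. These differences sum to $O(n^{-4/3})$, and we compare the two products as in \eqref{prod}.

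\emph{Step 2: full measure.} By \eqref{dn} and Cauchy's estimate, $|\partial_yd_n(y,0)|\asymp n^{1/3}$ on the $O(n^{1/3})$ subintervals of $[1,2]$ where the cosine has modulus at most $1/2$. So the set where $|d_n(y,0)|<n^{-7/6}$ has measure $O(n^{-7/6})$. By the Borel--Cantelli lemma, almost every $y$ lies in only finitely many of these sets. For such $y$, \eqref{rat} and \eqref{dn} give $\beta_n^+/\overline{\beta_n^-}=\zeta^n(1+o(1))$. By Lemma \ref{L1}, $L(q)$ is asymptotically spectral.

\emph{Step 3: the choice of $r$.} Let $n$ be large. By Rouch\'e's theorem, near each zero of the cosine in $[\frac34,\frac52]$ the function $\beta_n(\cdot,u)$ has one simple zero $Z(u)$. These include all its zeros in $[1,2]$. Each $Z$ is holomorphic in $|u|<1$, and $Z(0)$ is real. We claim that
\begin{equation}\label{Z}
Z'(0)=-2/(n^2-1).
\end{equation}
Along $y=Z(u)$ both $\beta_n^\pm$ vanish. So $\operatorname{ran}\Pi$ is an eigenspace of $\mathcal L=L_{\pi n}/4\pi^2$, with eigenvalue $\lambda(u)=n^2/4+z_n$. At $u=0$ we have $z_n=0$. There is then an eigenfunction $\varphi=w^{-n/2}\sum_{j\ge0}a_jw^j$, where
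\[
a_0=1,\qquad j(n-j)a_j=\sum_kv_ka_{j-k},
\]
and $a_n$ is arbitrary. Choose $a_n$ so that $\varphi^2=\sum\Psi_jw^j$ has $\Psi_0=0$.

Differentiate $(\mathcal L-\lambda(u))\Pi\varphi=0$ at $u=0$, multiply by $\varphi$ and integrate over $[0,1]$. The derivative of $v$ is $w^{-1}-Z'(0)w^2$, so we obtain $\Psi_1=Z'(0)\Psi_{-2}$. Next, the third order equation satisfied by the square of a solution reads
\[
j(j^2-n^2)\Psi_j+\sum_k(4j-2k)v_k\Psi_{j-k}=0 .
\]
For $j=1$ it gives $(1-n^2)\Psi_1=2\Psi_{-2}$. Finally, mark one step of length two in an increasing walk $0\to n$, and use $\Delta_j=\Delta_{n-j}$. This shows that
\[
\Psi_{-2}=\sum_ia_ia_{n-2-i}=-\partial_y\beta_n(Z(0),0)\ne0,
\]
and \eqref{Z} follows.

By \eqref{Z}, none of the countably many real-analytic functions $r\mapsto\im Z(r^2\zeta)$ vanishes identically. Choose $r\in(0,1)$ at which none of them vanishes. Then $\beta_n(y,r^2\zeta)\neq0$ for all $y\in[1,2]$ and all large $n$.

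\emph{Step 4: first category.} For large $n$, a given subinterval of $(1,2)$ contains points where the cosine in \eqref{dn} equals $1$ and $-1$. Between them the continuous argument of $\beta_n^+$ changes by at least $\pi-o(1)$. By \eqref{rat}, the argument of the unimodular number $\beta_n^+/\overline{\beta_n^-}$ changes by at least $2\pi-o(1)$. So, for each large $j$, the open set
\[
\{y:\ |\beta_n^+/\overline{\beta_n^-}+1|<1/j\ \text{ for some }n\ge j\}
\]
is dense. On the intersection of these sets, \eqref{crit} fails.
\end{proof}

\section{On the Spectrality of $L(q)$ and $H(a,b)$}

By Fact 2 it remains to study the multiple Bloch eigenvalues, that is, the critical points of $F$ with values in $[-2,2]$. We begin with $H(a,b)$ and put $c=ab/16\pi^4$. By Fact 3, in computing eigenvalues we may take $v_1=v_{-1}=\sqrt c$. For small $c$ let $\kappa_n(c)$ be the zero of $F'$ near $\pi^2n^2$, and let
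\[
\delta_n(c)=(-1)^nF(\kappa_n(c))-2 .
\]
Thus $\kappa_n(c)$ is a Bloch eigenvalue exactly when $\delta_n(c)\in[-4,0]$.

\begin{lemma}\label{L2}
For each $n\ge1$, as $c\to0$,
\[
\delta_n(c)=\frac{4\pi^2n^2}{(n!)^4}\,c^n\bigl(1+\ell_nc+O(c^2)\bigr),\qquad
\ell_1=\frac{\pi^2}3-\frac32,\quad\ell_n=-\frac{8n}{(n^2-1)^2}\quad(n\ge2).
\]
\end{lemma}

\begin{proof}
For fixed $n$, the reduction of Section 3 is valid for small complex $c,z,s$. We have $\det K=X^2-Y^2-B^2$, where
\[
X=z-\tfrac12(A^++A^-),\qquad Y=s+\tfrac12(A^+-A^-),\qquad B=B^+=B^- .
\]
By \eqref{par}, the functions $X$, $Y/s$ and $B^2/c^n$ are holomorphic in $(z,s^2,c)$. The point $\kappa_n(c)$ corresponds to small $z,s$ with
\[
\delta_n=2\cos(2\pi s/n)-2,\qquad\det K=0,\qquad\partial_z\det K=0 .
\]
The last equation gives $X=O(|cs^2|+|c|^{\max(n,2)})$; for $n=1$ note that $B^2=c$. Then $\det K=0$ gives $s^2=O(c^n)$. Hence $X=O(c^2)$ and
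\begin{equation}\label{YB}
Y^2=-B^2(1+O(c^2)).
\end{equation}

If $n=1$, then $A^-=c/(z-2+3s)+O(c^2)$. So $Y=s(1+3c/4+O(c^2))$ and $s^2=-c(1-3c/2+O(c^2))$. Expanding the cosine gives the result.

If $n\ge2$, then $A^-=c(D_1^{-1}+D_{-1}^{-1})+O(c^2)$. Therefore
\[
z=\frac{2c}{n^2-1}+O(c^2),\qquad\frac Ys=1+\frac{2(n^2-3)}{(n^2-1)^2}\,c+O(c^2).
\]
The walks with at most one backward step give
\[
B=\frac{c^{n/2}}{((n-1)!)^2}\Bigl(1-z\sum_{j=1}^{n-1}\frac1{\Delta_j}+c\sum_{j=1}^{n-2}\frac1{\Delta_j\Delta_{j+1}}+O(c^2)\Bigr).
\]
Summing the identity $\frac n{\Delta_j\Delta_{j+1}}=\frac1{j(n-1-j)}-\frac1{(j+1)(n-j)}$ by partial fractions, we find
\[
\sum_{j=1}^{n-2}\frac1{\Delta_j\Delta_{j+1}}-\frac2{n^2-1}\sum_{j=1}^{n-1}\frac1{\Delta_j}=\frac{2(n^2-2n-3)}{(n^2-1)^2}.
\]
Now \eqref{YB} gives $s^2=-c^n((n-1)!)^{-4}(1+\ell_nc+O(c^2))$, and the result follows.
\end{proof}

We can now control any finite number of critical points. Let $\mathcal B$ be a ball centered at $0$ in the space of the polynomials \eqref{q}, and let $R$ be as in Fact 1. Put
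\[
\mathcal D(q)=\prod_{i,j=1}^R\bigl(F(\lambda_i)-\overline{F(\lambda_j)}\bigr),
\]
where $\lambda_1,\dots,\lambda_R$ are the zeros of $F'$ in $U_R$. The symmetric polynomials in the values $F(\lambda_i)$ are holomorphic in $q$. So the resultant $\mathcal D$ is real-analytic on $\mathcal B$. It vanishes whenever $U_R$ contains a multiple Bloch eigenvalue.

\begin{lemma}\label{L3}
If $\omega\notin\mathbb R$, then $\mathcal D$ does not vanish identically on the real line spanned by $e^{2\pi ix}+\omega e^{-2\pi ix}$.
\end{lemma}

\begin{proof}
On this line $c$ is a nonnegative multiple of $\omega$, and near the origin $F(\lambda_j)=(-1)^j(2+\delta_j(c))$. The factors with $i\ne j$ are not identically zero, because $\delta_i$ and $\delta_j$ vanish to different orders. The factor with $i=j$ is a multiple of $\im\delta_j(c)$. It is not identically zero by Lemma \ref{L2}: the number $\ell_j$ is real and nonzero, and $\omega^j$, $\omega^{j+1}$ are not both real.
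\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
If $N=1$ and $\zeta=1$, the operator is self-adjoint. In all other cases $\mathcal V(N,\zeta)$ contains a line of the kind considered in Lemma \ref{L3}. So the zeros of $\mathcal D$ form a null set in $\mathcal V(N,\zeta)\cap\mathcal B$. Taking countably many $\mathcal B$ and $R$, we see that all Bloch eigenvalues are simple for almost every $q\in\mathcal V(N,\zeta)$.

Almost every $q\in\mathcal V(N,\zeta)$ also satisfies the conditions of Theorem \ref{T2}. For $N=1$ this is clear. For $N\ge3$ the coefficients $q_N,q_{N-1}$ are free parameters, so \eqref{gen} holds almost everywhere. This settles odd $N$. For even $N\ge4$, the number $\vartheta$ is a nonconstant real affine function of the free parameter $q_{N/2}$, and it need only avoid a discrete set. For $N=2$, the finitely many products $\zeta^n\phi_n^+\phi_n^-$ are nonconstant entire functions of the free parameters $q_{\pm1}$, so they are almost everywhere nonreal. Fact 2 completes the proof.
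\end{proof}

For Theorem \ref{T4} we need the following consequence of Fact 3.

\medskip\noindent(P) \emph{Suppose that, along a path starting at $a=0$, the two eigenvalues of $H_{\pi n}(a,a)$ issuing from $\pi^2n^2$ stay separated from the rest of the spectrum. Then they are distinct when $a\ne0$.}

\medskip\noindent Indeed, the operator commutes with the reflection $x\mapsto-x$. By continuity, the range of the joint Riesz projection is spanned by an even and an odd function, and both are eigenfunctions.

The next lemma treats couplings $a$ of order $n^2$. This is the scale of the radius of analyticity of the Mathieu eigenvalues \cite{Vo}. For a fixed potential, the analogous correction of order $n^{-3}$ to the gap was found in \cite{AD}.

\begin{lemma}\label{L4}
There is $\epsilon\in(0,1)$ such that, for large $n$, the function $\kappa_n$ continues holomorphically to $|c|<\epsilon n^4$, and $\delta_n=O(1/n)$ there. Uniformly for $|c|\le\epsilon n^4/2$,
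\[
\delta_n(c)=\frac{4\pi^2n^2}{(n!)^4}\,c^n\exp\bigl(\ell_nc+O(|c|^2n^{-7})\bigr).
\]
\end{lemma}

\begin{proof}
Let $q=2a\cos2\pi x$ and $\lambda=\mu^2$, where $|\mu-\pi n|<2n$. Then $\eta=2a/\mu^2=O(\sqrt\epsilon)$. Put
\[
\omega=\int_0^1(1-\eta\cos2\pi x)^{1/2}dx,\qquad\xi(x)=\frac1\omega\int_0^x(1-\eta\cos2\pi x')^{1/2}dx',\qquad k=\mu\omega .
\]
For small $\epsilon$, the derivative $\xi'$ is close to $1$ in the strip $|\im x|<1$, and $\xi(x+1)=\xi(x)+1$. So $\xi$ maps the strip conformally onto a domain containing $\mathbb R$. The Liouville substitution $y=(\xi')^{-1/2}Y(\xi)$ gives a Hill equation with spectral parameter $k^2$, a uniformly bounded potential and the same discriminant. By Fact 1,
\[
F=2\cos k+O(1/n)\qquad\text{for }|k-\pi n|\le2 .
\]
The function $\omega$ is even in $\eta$ and close to $1$. Hence $\mu\mapsto k$ has an inverse that is holomorphic in $(k,c)$ for these $k$.

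By Rouch\'e's theorem, the disc $|k-\pi n|<1$ contains one zero of $\partial_kF$ and two zeros of $F-2(-1)^n$. The former is $\pi n+O(1/n)$. It gives the continuation of $\kappa_n$, with $\delta_n=O(1/n)$. The latter two are distinct for $c\ne0$ by (P), so $\delta_n(c)\ne0$ for $c\ne0$.

By Lemma \ref{L2} we can therefore write $\delta_n=4\pi^2n^2(n!)^{-4}c^ne^{\psi(c)}$, where $\psi$ is holomorphic, $\psi(0)=0$ and $\psi'(0)=\ell_n$. The maximum principle and $n!\le n^n$ give $\re\psi\le n\log(1/\epsilon)$. By Carath\'eodory's inequality, the $j$-th Taylor coefficient of $\psi$ has modulus at most $2n\log(1/\epsilon)(\epsilon n^4)^{-j}$. Summing over $j\ge2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The criterion follows from Theorem \ref{T2}(a) and Facts 2 and 3. The set $\Sigma(1)$ is empty by self-adjointness and Fact 3. Let $Q\ge3$ and $c=|c|\zeta$. Then $\zeta\notin\mathbb R$, and every power of $\zeta$ is at angular distance at least $\pi/Q$ from $-1$.

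\emph{There is no finite accumulation point.} Let $c$ be bounded and $R$ large. By Fact 1, the zeros of $F'$ outside $U_R$ are the points $\kappa_n(c)$, $n>R$. Lemma \ref{L4} gives $\arg\delta_n=n\arg\zeta+O(n^{-3})$, so they are not Bloch eigenvalues. By Lemma \ref{L3} with $\omega=\zeta$, the zeros in $U_R$ contribute only finitely many points of $\Sigma(\zeta)$ to a bounded interval.

\emph{The set is infinite.} Let $c=n^3y\zeta$, where $1\le y\le1+1/|\im\zeta|$. By Lemma \ref{L4}, a continuous argument of $\delta_n$ is
\[
n\arg\zeta-8y\im\zeta+O(1/n).
\]
On this interval it changes by more than $2\pi$, while $\delta_n=O(1/n)$. So, for every large $n$, there is $y$ with $\delta_n\in(-4,0)$. Then $16\pi^4n^3y\in\Sigma(\zeta)$.

\emph{The lower bound.} Let $n\ge1$, and let $\tau,c$ be complex with $|\tau|\le1/4$ and $u:=256|c|/n^2<1$. Then $\|V\|<n/8$. By \eqref{sep}, $T$ has exactly two eigenvalues $z_\pm$ at distance less than $n/8$ from $\{s,-s\}$. The function $G(\tau,c)=(z_+-z_-)^2$ is holomorphic and even in $\tau$. It satisfies $|G|\le9n^2/16$ and $|G(0,c)|\le n^2/16$.

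By (P), $G(0,c)\ne0$ for $c\ne0$. For $s=0$ and small $c$, the two eigenvalues solve $X=\pm B$. Hence
\[
G(\tau,c)=\frac{4c^n}{((n-1)!)^4}\,e^{\psi(c)}+4n^2\tau^2J(\tau,c),\qquad\psi(0)=0,\quad J(\tau,0)=1,
\]
with holomorphic $\psi$ and $J$. The maximum principle gives $|J|\le5/2$ and $|e^\psi|\le(256n^2)^n\le e^{6n^2}$. By the Schwarz lemma and the Borel--Carath\'eodory inequality,
\[
|J-1|\le\tfrac72u,\qquad|\psi|\le\frac{12n^2u}{1-u}.
\]

Now let $ab=|ab|\zeta$ with $0<|ab|\le1/Q$. Then $n^2u=16|ab|/\pi^4<1/(6Q)\le1/18$, and
\[
|\psi|+|\arg J|\le\frac{36}{17Q}+\frac{7\pi}{24Q}<\frac\pi Q .
\]
So $\zeta^ne^\psi/J$ is not negative. Hence $G(\tau,c)\ne0$ for real $\tau$, and $z_\pm$ are simple.

Every Bloch eigenvalue, divided by $4\pi^2$, lies within $\|V\|<1/8$ of some $(\pm n/2+\tau)^2$ with $n\ge0$ and $\tau\in[-\frac14,\frac14]$. We have just treated $n\ge1$. For $n=0$ the eigenvalue is also simple, since $\tau^2$ is at distance at least $1/2$ from the numbers $(j+\tau)^2$, $j\neq0$. Thus $|ab|\notin\Sigma(\zeta)$.
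\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} B. Anahtarci and P. Djakov, Refined asymptotics of the spectral gap for the Mathieu operator, J. Math. Anal. Appl. 396 (2012), 243--249.
\bibitem{DM11} P. Djakov and B. Mityagin, Convergence of spectral decompositions of Hill operators with trigonometric polynomial potentials, Math. Ann. 351 (2011), 509--540.
\bibitem{DM12} P. Djakov and B. Mityagin, Criteria for existence of Riesz bases consisting of root functions of Hill and 1D Dirac operators, J. Funct. Anal. 263 (2012), 2300--2332.
\bibitem{DM13} P. Djakov and B. Mityagin, Divergence of spectral decompositions of Hill operators with two exponential term potentials, J. Funct. Anal. 265 (2013), 660--685.
\bibitem{E} M. S. P. Eastham, The Spectral Theory of Periodic Differential Equations, Scottish Academic Press, Edinburgh, 1973.
\bibitem{GT} F. Gesztesy and V. Tkachenko, A criterion for Hill operators to be spectral operators of scalar type, J. Anal. Math. 107 (2009), 287--353.
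\bibitem{Gr} A. Grigis, Estimations asymptotiques des intervalles d'instabilit\'e pour l'\'equation de Hill, Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 641--672.
\bibitem{KN} L. Kuipers and H. Niederreiter, Uniform Distribution of Sequences, Wiley, New York, 1974.
\bibitem{MW} W. Magnus and S. Winkler, Hill's Equation, Interscience, New York, 1966.
\bibitem{McG} D. C. McGarvey, Differential operators with periodic coefficients in $L_p(-\infty,\infty)$, J. Math. Anal. Appl. 11 (1965), 564--596.
\bibitem{V13} O. A. Veliev, Asymptotic analysis of non-self-adjoint Hill operators, Cent. Eur. J. Math. 11 (2013); arXiv:1107.2552.
\bibitem{V20} O. A. Veliev, On the spectrality and spectral expansion of the non-self-adjoint Mathieu--Hill operator in $L_2(-\infty,\infty)$, Commun. Pure Appl. Anal. 19 (2020); arXiv:1906.04912.
\bibitem{V25} O. A. Veliev, A brief explanation of the spectral expansion method for non-self-adjoint differential operators with periodic coefficients, arXiv:2509.19146.
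\bibitem{Vo} H. Volkmer, Quadratic growth of convergence radii for eigenvalues of two-parameter Sturm--Liouville equations, J. Differential Equations 128 (1996), 327--345.
\end{thebibliography}

\end{document}
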